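# Sharp survival asymptotics for a random walk in random environment among soft obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantert, Popov and Vachkovskaia bounded the survival probability of a nestling random walk in random environment among soft obstacles, with non-matching constants in the exponents. Under the same assumptions we obtain the exact constants in every dimension. The annealed probability of surviving until time $n$ is $\exp(-(\chi+o(1))\ln^d n)$, where $\chi$ is given by a variational formula. For $d\ge2$ the quenched probability is $\exp\big(-n\exp(-(1+o(1))(d\ln n/\chi)^{1/d})\big)$. We also show that, under the annealed law conditioned on survival, the trap used by the walk approaches the set of minimizers of the variational problem.

## 1. Introduction and results

### 1.1 The model

We use the setting of [GPV]. Fix integers $d,m\ge1$. The environment is an i.i.d. family $\sigma_x=(\omega_x,\theta_x)$, $x\in\mathbb Z^d$, with law $\mathbf P$. Here $\omega_x$ is a probability vector on $\{w\in\mathbb Z^d:|w|_1\le m\}$ and $\theta_x\in\{0,1\}$. The two components may be dependent. The set of obstacles is $\Theta=\{x:\theta_x=1\}$. We assume $p=\mathbf P[\theta_0=1]\in(0,1)$ and:

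* **(E)** There is $\varepsilon_0>0$ such that $\omega_0(\pm e_i)\ge\varepsilon_0$ for all $i$, almost surely.
* **(N)** With $\Delta=\sum_w w\,\omega_0(w)$, we have $\mathbf P[\theta_0=0,\ \Delta\cdot\nu>0]>0$ for every $\nu\ne0$.

The walk $X$ jumps from $x$ to $x+w$ with probability $\omega_x(w)$. Each time it stands on an obstacle, it is killed with probability $r\in(0,1)$. Let $\tau$ be the killing time. We allow killing at time $0$, which changes survival probabilities by a factor in $[1-r,1]$.

Write $P_x,E_x$ for the quenched law and expectation, and $\mathbb P=\mathbf E P_0$ for the annealed law. Hitting times refer to the unkilled walk:
$$T_A=\inf\{n\ge0:X_n\in A\},\qquad T_A^+=\inf\{n\ge1:X_n\in A\}.$$
Put $\lambda=-\ln(1-p)$ and $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$.

### 1.2 Previous results

Theorems 1.1 and 1.2 of [GPV] give positive constants $K_i$ such that, for large $n$,
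$$e^{-K_1\ln^dn}\le\mathbb P[\tau>n]\le e^{-K_2\ln^dn},$$
and almost surely
$$K_3\,n\,e^{-K_4\ln^{1/d}n}\le-\ln P_0[\tau>n]\le K_5\,n\,e^{-K_6\ln^{1/d}n}.$$
The annealed bounds adapt work of Comets and Popov [CP] on branching walks. To my knowledge, these are the best known results for $d\ge2$.

Exact exponents are known for nearest-neighbour walks on $\mathbb Z$. They are in [GPV, Theorems 1.3–1.5] when $\omega$ and $\theta$ are independent. Junk [J] treats the annealed problem when killing is tied to the holding probabilities. These proofs use the explicit potential of a reversible one-dimensional walk, which does not exist for $d\ge2$ or for longer jumps. The classical sharp results for symmetric motion among obstacles (see [S]) concern a regime excluded by (N).

### 1.3 The constant

**Slopes.** Let $S$ be the support of the law of $\omega_0$ given $\theta_0=0$. Put
$$M_\omega(\xi)=\sum_w\omega(w)e^{\xi\cdot w},\qquad M(\xi)=\min_{\omega\in S}M_\omega(\xi),$$
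$$D=\{M\le1\},\qquad D_*=\{M<1\},\qquad D_0=D_*\cup\{0\}.$$

**The cost of a slope.** For a cube $Q\subset\mathbb Z^d$, let $\partial Q$ be the set of sites of $Q$ within $\ell^1$-distance $m$ of $Q^c$. Given $\psi:\mathbb Z^d\to\mathbb R$, call $Q$ *$\psi$-good* if
$$Q\cap\Theta=\emptyset\quad\text{and}\quad E_x\big[e^{\psi(X_{T_{Q^c}})}\big]<e^{\psi(x)}\ \text{ for all }x\in\partial Q.$$
This event depends only on the environment in $Q$. When $\psi(x)=\xi\cdot x$ we say *$\xi$-good*. With $Q_N=\{1,\dots,N\}^d$, define for $\xi\in D_*$
$$I_N(\xi)=-N^{-d}\ln\mathbf P[Q_N\text{ is }\xi\text{-good}],\qquad I(\xi)=\inf_{N\ge1}I_N(\xi).$$
Set $I(0)=\lambda$. For $\xi\in D\setminus D_0$ set $I(\xi)=\lim_{t\uparrow1}I(t\xi)$. This limit exists in $[\lambda,\infty]$ by Lemmas 4 and 5.

**The variational problem.** A vector $\xi$ is a *subgradient* of $f$ at $y$ if $f(y')\ge f(y)+\xi\cdot(y'-y)-o(|y'-y|)$ as $y'\to y$. Let $\mathcal A$ be the set of Lipschitz functions $f:\mathbb R^d\to[0,1]$ with $f(0)=0$ whose subgradients at points of $\{f<1\}$ all lie in $D$. Define
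$$\mathcal E(f)=\int_{\{f<1\}}I(\nabla f(y))\,dy,\qquad \chi=\inf_{f\in\mathcal A}\mathcal E(f).\tag{1}$$
The constant $\chi$ does not depend on $r$.

### 1.4 New results

The *depth* of a site $z$ is
$$H_z=-\ln P_z[T_\Theta<T_z^+].$$
Its *profile* at scale $L$ is given on $L^{-1}\mathbb Z^d$ by
$$F_{z,L}(x/L)=1+L^{-1}\ln\min\big\{1,\ P_{z+x}[T_\Theta<T_z]+e^{-L}\big\},$$
and is extended to $\mathbb R^d$ by multilinear interpolation. We compare profiles in the metric $\mathsf d(f,g)=\sum_{k\ge1}2^{-k}\sup_{|y|\le k}|f(y)-g(y)|$.

**Theorem 1.** *Assume (E) and (N). Then $0<\chi<\infty$, and the set $\mathcal M$ of minimizers in (1) is nonempty.*

*(a) For every $d\ge1$,*
$$\lim_{n\to\infty}\frac{\ln\mathbb P[\tau>n]}{\ln^dn}=-\chi .$$

*(b) For $d\ge2$, almost surely,*
$$-\ln P_0[\tau>n]=n\exp\Big(-(1+o(1))\Big(\frac{d\ln n}{\chi}\Big)^{1/d}\Big).$$
*For $d=1$, almost surely, $-\ln P_0[\tau>n]=n^{\chi/(1+\chi)+o(1)}$.*

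*(c) Let $z_n$ be a site most visited by time $n$. Under $\mathbb P[\,\cdot\mid\tau>n]$, we have $\mathsf d(F_{z_n,\ln n},\mathcal M)\to0$ in probability.*

Parts (a) and (b) close the gaps in both general theorems of [GPV]. The main step is the following result.

**Theorem 2.** *Under (E) and (N), $\ \mathbf P[H_0\ge L]=\exp(-(\chi+o(1))L^d)$ as $L\to\infty$.*

We also extend [GPV, Theorem 1.5] to all dimensions. Let $V=\inf_{f\in\mathcal A}|\{f<1\}|$, and let $D^\circ=\{y:\xi\cdot y\le1\text{ for all }\xi\in D\}$ be the polar of $D$.

**Theorem 3.** *Assume also that $\omega_0$ and $\theta_0$ are independent. Then Theorem 1(b) holds for $\mathbf E\big[P_0[\tau>n]\mid\Theta\big]$, with $\chi$ replaced by $\lambda V$. Moreover, $\chi/\lambda\to V$ as $p\to1$ with the law of $\omega_0$ fixed. If $D$ is convex, then $V=|D^\circ|$.*

I do not claim a closed form for $\chi$, or uniqueness of the minimizer.

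### 1.5 Method and credit

The logarithm of a hitting probability replaces the missing potential. It is Lipschitz, hence nearly affine on most small cubes, and this gives the upper bound in Theorem 2.

The converse has two difficulties. The set $D$ need not be convex, so profiles cannot simply be mollified. Also, spurious local minima must be removed before a profile can serve as a Lyapunov function. Section 4 handles both.

Several ideas are borrowed. Computing a volume-order cost from locally homogeneous pieces follows work on first-passage percolation by Basu, Ganguly and Sly [BGS] and Vergès [V]. Exponential supermartingales are used to build traps in [CP, GPV]. Section 4 uses inf-convolution, a standard tool for viscosity solutions, and a version of the flooding algorithm that fills depressions in elevation maps [BLM]. Passing from the tail of the trap depth to quenched asymptotics follows a familiar scheme [S, F].

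Throughout, we discard the null set on which (E) fails at some site or $\omega_x\notin S$ for some $x\notin\Theta$.

## 2. Slopes and good cubes

**Lemma 4.**

*(a) $D$ is compact, $D_*$ is open, and $tD\subset D_0$ for $0\le t<1$.*

*(b) There is $a>0$ such that $\mathbf P[\theta_0=0,\ M_{\omega_0}(\xi)\le1-a|\xi|]\ge a$ whenever $|\xi|\le a$. In particular, $D_0$ is open.*

*(c) For each compact $\Xi\subset D_*$ there is $c>0$ such that $\mathbf P[\theta_0=0,\ M_{\omega_0}(\xi)\le e^{-c}]\ge c$ for all $\xi\in\Xi$.*

*Proof.* (a) The function $M$ is continuous, and $M(\xi)\ge\varepsilon_0e^{|\xi|_\infty}$. Each $M_\omega$ is strictly convex by (E), and $M_\omega(0)=1$.

(b) By (N), the bound $|\Delta|\le m$ and compactness of the sphere, there is $a'>0$ with $\mathbf P[\theta_0=0,\ \Delta\cdot\nu\le-a']\ge a'$ for all unit vectors $\nu$. Now use the uniform expansion $M_{\omega_0}(\xi)=1+\Delta\cdot\xi+O(|\xi|^2)$.

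(c) By the definition of the support, such a $c$ exists in a neighbourhood of each point of $D_*$. Take a finite cover. ∎

Call $u$ *superharmonic at $x$* if $\sum_w\omega_x(w)u(x+w)\le u(x)$. Exit times of finite sets are finite by (E), so optional stopping gives the following two facts.

**(G1)** If $Q$ is free of obstacles and $e^\psi$ is superharmonic on $Q$, strictly so on $\partial Q$, then $Q$ is $\psi$-good.

**(G2)** Tile $\mathbb Z^d$ by cubes and let $U$ be a finite union of $\psi$-good tiles. If $x\in\partial Q$ for one of these tiles $Q$, then $E_x[e^{\psi(X_{T_{U^c}})}]<e^{\psi(x)}$.

For (G2), note that the walk always enters a tile $Q$ at a site of $\partial Q$. So $e^{\psi(X)}$, observed when the walk changes tile and stopped on leaving $U$, is a bounded supermartingale. Its first step strictly decreases the mean.

**Lemma 5.**

*(a) For $\xi\in D_*$ and $k,N\ge1$,*
$$\lambda\le I_{kN}(\xi)\le I_N(\xi)\le-\ln\mathbf P[\theta_0=0,\ M_{\omega_0}(\xi)<1]<\infty .$$
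*Hence $I_{k!}\downarrow I$ on $D_*$.*

*(b) $I$ is upper semicontinuous on $D_*$.*

*(c) $I(t\xi)\le I(\xi)$ for $\xi\in D$ and $0\le t\le1$.*

*Proof.* (a) The first inequality holds because good cubes are free of obstacles. The second follows from (G2) and independence, and the third from (G1).

(b) Goodness is defined by finitely many strict inequalities that are continuous in $\xi$. By Fatou's lemma each $I_N$ is upper semicontinuous, and so is their infimum.

(c) By Jensen's inequality, a $\xi$-good cube is $t\xi$-good for $0<t\le1$. The remaining cases follow from the definitions. ∎

The next lemma needs a second dimension.

**Lemma 6.** *If $d\ge2$, then $I(\xi)\to\lambda$ as $\xi\to0$. Thus $I$ is finite and upper semicontinuous on $D_0$.*

*Proof.* We construct a function that is affine near the boundary of a cube, constant on most of the cube, and has no critical point elsewhere.

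Fix $\delta\in(0,1/10)$. Fix a smooth nonincreasing function $b$ equal to $3\sqrt d$ on $(-\infty,1-3\delta]$ and to $0$ on $[1-2\delta,\infty)$. Write $\xi=s\nu$ with $s>0$ and $|\nu|=1$, and choose a unit vector $\nu'\perp\nu$.

Add $\pm\delta d^{-1/2}\nu'$ to each of the $2d$ vectors $\pm e_i$. Choose the signs so that the resulting vectors $\mu_1,\dots,\mu_{2d}$ satisfy $|\mu_j\cdot\nu'|\ge\delta d^{-1/2}$. Put
$$G_j(y)=\nu\cdot y+b(\mu_j\cdot y),\qquad G(y)=\min_jG_j(y)=\nu\cdot y+b(\max_j\mu_j\cdot y).$$
Since $\big|\max_j\mu_j\cdot y-|y|_\infty\big|\le\delta|y|_\infty$, we have
$$G(y)=\nu\cdot y\ \text{ if }|y|_\infty\ge1-\delta,\qquad G(y)\ge2\sqrt d\ \text{ if }|y|_\infty\le1-4\delta.$$
The gradient $\nabla G_j=\nu+b'\mu_j$ has norm at least $\max(1-2|b'|,\ \delta d^{-1/2}|b'|)$. So $c_\delta\le|\nabla G_j|\le C_\delta$, with positive constants independent of $\nu$.

Suppose $s\le a/C_\delta$, with $a$ from Lemma 4(b). Let $Q=\Lambda_n$ and
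$$\psi(x)=sn\min\{G(x/n),\,2\sqrt d\}.$$
For large $n$, $\psi(x)=\xi\cdot x$ within distance $m$ of $\partial Q$. There are two kinds of sites $x\in Q$.

If $G(x/n)\ge2\sqrt d$, then $\psi$ is maximal at $x$. So $e^\psi$ is superharmonic at $x$ for every $\omega_x$.

The other sites include $\partial Q$ and number at most $(4d\delta+o(1))|Q|$. At such a site choose $j$ with $G_j(x/n)=G(x/n)$. Then
$$\psi(x+w)-\psi(x)\le s\nabla G_j(x/n)\cdot w+O(1/n).$$
By Lemma 4(b), for large $n$ there is probability at least $a$ that $\theta_x=0$ and $e^\psi$ is strictly superharmonic at $x$.

By (G1), $Q$ is $\xi$-good with probability at least $e^{-\lambda|Q|}a^{(4d\delta+o(1))|Q|}$. Hence $I(\xi)\le\lambda+4d\delta\ln(1/a)$ whenever $|\xi|\le a/C_\delta$. ∎

We next show that dropping the affine boundary condition does not lower the cost. Let $\mathcal H_N(\xi,\epsilon)$ be the event that $Q_N$ is free of obstacles and there is $\phi:Q_N\to\mathbb R$ such that

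* $|\phi(x)-\xi\cdot x|\le\epsilon N$ on $Q_N$, and
* $e^\phi$ is superharmonic on $Q_N\setminus\partial Q_N$.

This event is closed, by compactness. Put $J(\xi,\epsilon)=\liminf_N\big(-N^{-d}\ln\mathbf P[\mathcal H_N(\xi,\epsilon)]\big)$.

**Lemma 7.** *For every $\xi\in D$, $\ \sup_{\epsilon>0}J(\xi,\epsilon)\ge I(\xi)$.*

*Proof.* The case $\xi=0$ is immediate. Jensen's inequality gives $\mathcal H_N(\xi,\epsilon)\subset\mathcal H_N(t\xi,\epsilon)$ for $0<t<1$, so we may assume $\xi\in D_*$.

Take $c$ from Lemma 4(c). Then the set $\Gamma=\{(\omega,0):M_\omega(\xi)\le e^{-c}\}$ has single-site probability at least $c$. Put
$$\psi(x)=\xi\cdot x+\frac c{2m}\operatorname{dist}_1(x,\ \partial Q_N\cup Q_N^c).$$
If $\sigma_x\in\Gamma$, then $e^\psi$ is strictly superharmonic at $x$.

Let $\sigma\in\mathcal H_N(\xi,\epsilon)$, with corresponding function $\phi$. Set $W(\sigma)=\{x\in Q_N:\psi(x)\le\phi(x)+\epsilon N\}$. Then
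$$\partial Q_N\subset W(\sigma)\subset W:=\{x\in Q_N:\psi(x)-\xi\cdot x\le2\epsilon N\},$$
and $|W|\le(C\epsilon+o(1))N^d$ with $C$ independent of $\epsilon$.

Let $\zeta=\min(\psi,\phi+\epsilon N)$ on $Q_N$ and $\zeta=\psi$ elsewhere. Replace the environment on $W(\sigma)$ by arbitrary elements of $\Gamma$. In the new environment $e^\zeta$ is strictly superharmonic on $W(\sigma)$, by comparison with $e^\psi$. It is superharmonic on the rest of $Q_N$, by comparison with $e^{\phi+\epsilon N}$. Since $\zeta(x)=\xi\cdot x$ on $\partial Q_N\cup Q_N^c$, (G1) shows that $Q_N$ is now $\xi$-good.

Choose a uniformly random subset of $W$ and resample the environment there independently. This preserves $\mathbf P$. Given $\sigma\in\mathcal H_N(\xi,\epsilon)$, it makes a replacement of the above kind with probability at least $(c/2)^{|W|}$. Therefore
$$(c/2)^{|W|}\,\mathbf P[\mathcal H_N(\xi,\epsilon)]\le\mathbf P[Q_N\text{ is }\xi\text{-good}]\le e^{-N^dI(\xi)}.$$
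Let $N\to\infty$ and then $\epsilon\to0$. ∎

**Bounds on $\chi$.** For small $s>0$, the function $\min(1,s|y|)$ lies in $\mathcal A$. It has finite energy by Lemmas 4(b) and 5(a), so $\chi<\infty$.

Every $f\in\mathcal A$ has $\nabla f\in D$ almost everywhere, because $\nabla f=0$ a.e. on $\{f=1\}$. By mollification, $f(y)\le h_D(y):=\max_{\xi\in D}\xi\cdot y$. Hence
$$\chi\ge\lambda V\ge\lambda|D^\circ|>0.\tag{2}$$

## 3. The upper bound for deep traps

For $L\ge2$, put $A_L=\{H_0\ge L+\ln L\}$, $F_L=F_{0,L}$ and
$$v(x)=\min\{1,\ P_x[T_\Theta<T_0]+e^{-L}\}.$$
On $A_L$ we have $0\notin\Theta$, $v(0)=e^{-L}$, and $v=1$ on $\Theta$. The function $v$ is superharmonic at every $x\ne0$. At the origin, $\sum_w\omega_0(w)v(w)\le e^{-H_0}+e^{-L}$. So on $A_L$,
$$\sum_w\omega_x(w)v(x+w)\le(1+1/L)\,v(x)\quad\text{for all }x.\tag{3}$$

By (E) and (3), the values of $v$ at neighbouring sites differ by a factor of at most $2/\varepsilon_0$. Let $\ell=\sqrt d\ln(2/\varepsilon_0)$. On $A_L$, the profile $F_L$ therefore belongs to
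$$\mathcal L=\{f:\mathbb R^d\to[0,1]:\ f(0)=0,\ f\text{ is }\ell\text{-Lipschitz}\}.$$
This space is compact for $\mathsf d$ and contains $\mathcal A$. Put $\mathcal E=\infty$ on $\mathcal L\setminus\mathcal A$.

**Proposition 8.** *Let $\mathcal C\subset\mathcal L$ be closed, and let $b\in\mathbb R$ satisfy $\mathcal E(f)>b$ for every $f\in\mathcal C$. Then*
$$\limsup_{L\to\infty}L^{-d}\ln\mathbf P[A_L,\ F_L\in\mathcal C]<-b.$$

*Proof.* By compactness, it suffices to find for each $f\in\mathcal C$ a neighbourhood $\mathcal N$ for which this strict inequality holds.

*Case 1: $f\notin\mathcal A$.* There is a point $y$ with $f(y)<1$ and a subgradient $\xi$ at $y$ with $M(\xi)>1$. Choose $\delta>0$ with $e^{-\delta m}M(\xi)>1$. On a small closed ball $B$ around $y$, we have $f<1$, and $y'\mapsto f(y')-\xi\cdot y'+\delta|y'-y|$ has its unique minimum at $y$.

Suppose $A_L$ holds, $F_L$ is sufficiently close to $f$ on $B$, and $L$ is large. Then $LB$ contains no obstacle. Moreover, $\ln v(x)-\xi\cdot x+\delta|x-Ly|$ attains its minimum over $LB\cap\mathbb Z^d$ at a site $x$ at distance more than $m$ from $(LB)^c$. At this site $\omega_x\in S$, and
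$$v(x+w)\ge v(x)e^{\xi\cdot w-\delta m}\quad\text{for }|w|_1\le m.$$
Now (3) gives $e^{-\delta m}M(\xi)\le1+1/L$, which is false for large $L$. So for a suitable $\mathcal N$, the event $A_L\cap\{F_L\in\mathcal N\}$ is empty for large $L$.

*Case 2: $f\in\mathcal A$.* By monotone convergence, choose a bounded open set $U\subset\{f<1\}\setminus\{0\}$ and $t\in(0,1)$ such that
$$k:=\min\{tI(\nabla f),\ (1-t)^{-1}\}\quad\text{satisfies}\quad\int_Uk>b.$$
Choose $\delta>0$ with $\int_Uk>b+\delta|U|$.

Almost every $y\in U$ is both a point of differentiability of $f$ and a Lebesgue point of $k$. At such a point $k(y)<I(\nabla f(y))$, so Lemma 7 gives $\epsilon_y>0$ with $J(\nabla f(y),\epsilon_y)\ge k(y)$. Every sufficiently small closed cube $C\subset U$ with centre $y$ and side $s$ satisfies
$$\sup_{y'\in C}|f(y')-f(y)-\nabla f(y)\cdot(y'-y)|\le\frac{\epsilon_ys}4,\qquad\int_Ck\le(k(y)+\delta)|C|.$$
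By Vitali's covering theorem, there are finitely many disjoint such cubes $C_j$, with centres $y_j$ and sides $s_j$, such that $\sum_jk(y_j)|C_j|>b$.

Let $\mathcal N$ consist of the functions $F$ with $F<1$ and $|F-f|<\epsilon_{y_j}s_j/4$ on each $C_j$. Fix a lattice cube of side $N_j=\lfloor Ls_j\rfloor$ inside $LC_j$.

On $A_L\cap\{F_L\in\mathcal N\}$, this cube is free of obstacles and $v$ is superharmonic on it. For large $L$, $\ln v$ is within $\epsilon_{y_j}s_jL/2\le\epsilon_{y_j}N_j$ of an affine function of slope $\nabla f(y_j)$ there. So a translate of $\mathcal H_{N_j}(\nabla f(y_j),\epsilon_{y_j})$ occurs for each $j$. These events are independent, and hence
$$\limsup_LL^{-d}\ln\mathbf P[A_L,\ F_L\in\mathcal N]\le-\sum_jk(y_j)|C_j|<-b.\qquad∎$$

## 4. Removing critical points

Let $g=\min(g_1,\dots,g_k)$ with each $g_i\in C^1(\mathbb R^d)$. Say that $g_i$ is *active* at $x$ if $g_i(x)=g(x)$, and then call $\nabla g_i(x)$ an *active gradient* at $x$. We use two elementary facts.

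* A function that is inactive at $x$ is inactive near $x$.
* If $g$ is differentiable at $x$, as it is almost everywhere, then all active gradients at $x$ equal $\nabla g(x)$.

Call $g$ a *well* if $g(0)=0$, the set $\{g\le1\}$ is compact, and all active gradients at points of $\{g\le1\}\setminus\{0\}$ lie in $D_*$.

**Proposition 9.** *For every $\chi'>\chi$ there is a well $g$ with $\int_{\{g\le1\}}I(\nabla g)<\chi'$.*

*Proof.* Choose $f\in\mathcal A$ and $\beta$ with $\mathcal E(f)<\beta<\chi'$. The set $\{f<1\}$ has finite measure and $f$ is Lipschitz, so $f\to1$ at infinity.

**The case $d=1$.** Let $\kappa_\pm=\inf\{I(\xi)/|\xi|:\xi\in D_*,\ \pm\xi>0\}$. The inequality $I(\xi)\ge\kappa_\pm|\xi|$ extends to all $\xi\in D$ with $\pm\xi>0$. Integrating over the two half-lines gives $\mathcal E(f)\ge\kappa_++\kappa_-$.

Given $\xi_-<0<\xi_+$ in $D_*$ and $\delta>0$, let $g(0)=0$ and $g'(y)=\xi_\pm\min(1,|y|/\delta)$ for $\pm y\ge0$. This is a well. By Lemma 5(c), its integral is at most $\sum_\pm I(\xi_\pm)(|\xi_\pm|^{-1}+\delta)$, which can be made smaller than $\beta$.

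**The case $d\ge2$.** Fix $0<h<h'<h''<t<1$ with $h^{-d}\beta<\chi'$. The set $K=\{tf\le h''\}$ is a compact subset of $\{f<1\}$.

Let $O$ be the sum of $tD$ and a small open ball centred at $0$, chosen so that $\overline O\subset D_0$. Then $O$ is open and star-shaped about $0$. By Lemma 6, $I$ is bounded and upper semicontinuous on $O$.

Call a finite minimum $g$ of $C^1$ functions *acceptable* if its active gradients on $K$ lie in $O$ and $\int_KI(\nabla g)<\beta$.

*Step 1: a minimum of paraboloids.* For $\epsilon>0$ put
$$q_y(x)=tf(y)+\frac{|x-y|^2}{2\epsilon}.$$
Since $q_y(x)\ge tf(x)-\ell^2\epsilon/2$, for small $\epsilon$ every $q_y$ exceeds $h'$ outside $K$.

Let $x\in K$ and let $y$ minimize $q_y(x)$. Then $|x-y|\le2\ell\epsilon$, so $f(y)<1$ if $\epsilon$ is small. Minimality shows that $\nabla q_y(x)=(x-y)/\epsilon$ is a subgradient of $tf$ at $y$. It therefore lies in $tD$.

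By compactness, there is $\alpha\in(0,\epsilon^2)$ such that $\nabla q_y(x)\in O$ whenever $x\in K$ and $q_y(x)\le\min_{y'}q_{y'}(x)+\alpha$. Again by compactness, there is a finite set $Y\ni0$ with
$$q:=\min_{y\in Y}q_y\le\min_{y\in\mathbb R^d}q_y+\alpha\quad\text{on }K.$$
Thus the active gradients of $q$ on $K$ lie in $O$.

Suppose $f$ is differentiable at $x\in K$. Uniformly in $\xi\in O$, as $\epsilon\to0$,
$$q_{x-\epsilon\xi}(x)=tf(x)+\tfrac\epsilon2\big(|\xi-t\nabla f(x)|^2-|t\nabla f(x)|^2\big)+o(\epsilon).$$
Since $\alpha<\epsilon^2$, the active gradients of $q$ at $x$ converge to $t\nabla f(x)$. Along a sequence $\epsilon\to0$, the reverse Fatou lemma and Lemma 5(c) give
$$\limsup\int_KI(\nabla q)\le\int_KI(t\nabla f)\le\mathcal E(f)<\beta.$$
Fix a small $\epsilon$ for which $q$ is acceptable.

*Step 2: filling the depressions.* We enumerate the paraboloids $q_y$, $y\in Y$, as $q_1,\dots,q_k$. At the same time we choose levels $a_i$ and outlets $z_i$, and put $\hat q_i=\max(q_i,a_i)$.

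Let $q_1$ be the paraboloid centred at $0$, with $a_1=0$ and $z_1=0$. At stage $i\ge2$, minimize
$$\max\Big(q_y(z),\ \min_{j<i}\hat q_j(z)\Big)$$
over $z\in\mathbb R^d$ and the unused $y\in Y$. Let $q_i$ and $z_i$ attain the minimum, and let $a_i$ be its value. Then
$$q_i(z_i)\le a_i\ \text{ for all }i,\qquad\min_{j<i}\hat q_j(z_i)\le a_i=\hat q_i(z_i)\ \text{ for }i\ge2.\tag{4}$$

The levels are nondecreasing. Indeed, at stage $i+1$ the candidates using some $j<i$ were already available at stage $i$, and those using $j=i$ have value at least $a_i$.

Let $\hat q=\min_i\hat q_i\ge q$. We claim that
$$\hat q(x)\notin\{a_1,\dots,a_k\}\quad\Longrightarrow\quad\hat q(x)=q(x).\tag{5}$$
Under the hypothesis, $\hat q(x)=\hat q_j(x)>a_j$ for some $j$. Suppose that $q_i(x)<\hat q(x)$ for some $i$. Since $\hat q_i(x)\ge\hat q(x)$, we get $a_i>\hat q(x)>a_j$, and so $i>j$. But then $(q_i,x)$ was a candidate at stage $i$ with value at most $\hat q(x)<a_i$. This contradiction proves (5).

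*Step 3: smoothing at the filling levels.* Choose $\Phi\in C^1(\mathbb R)$ with $\Phi(0)=0$, $0\le\Phi'\le1$ and $\Phi(h')>h$, such that $\Phi'$ vanishes exactly at $a_1,\dots,a_k$. Then $\Phi$ is strictly increasing. The functions $G_i=\Phi\circ\hat q_i$ are $C^1$, with
$$\nabla G_i=\Phi'(\hat q_i)\nabla q_i.$$

Let $G=\min_iG_i$, and suppose $G_i$ is active at $x$. By (5), either $\Phi'(\hat q_i(x))=0$, or $q_i$ is active for $q$ at $x$. So every active gradient of $G$ is an active gradient of $q$ at the same point, multiplied by a number in $[0,1]$. Since $O$ is star-shaped, Lemma 5(c) shows that $G$ is acceptable. Also $G>h$ outside $K$.

*Step 4: tilting towards the outlets.* Fix $A>\max_{i,j}|z_i-z_j|^2$. For $\eta>0$ put
$$g_i(x)=G_i(x)+\eta\big(|x-z_i|^2+(i-1)A\big),\qquad g=\min_ig_i.$$
If $g_i$ is active at $x\in K$, then $G_i(x)\le G(x)+C\eta$ and $|\nabla g_i(x)-\nabla G_i(x)|\le C\eta$. By compactness, the active gradients of $g$ on $K$ lie in $O$ for small $\eta$. At almost every $x\in K$ they converge to $\nabla G(x)$ as $\eta\to0$. By the reverse Fatou lemma, we can fix $\eta$ so that $g$ is acceptable.

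We have $\nabla G_i(x)\cdot(x-z_i)\ge0$ for all $x$. Indeed, if $q_i(x)\le a_i$, the gradient vanishes. Otherwise $q_i(x)>q_i(z_i)$ by (4), and convexity of $q_i$ gives the inequality. Hence
$$\nabla g_i(x)\cdot(x-z_i)\ge2\eta|x-z_i|^2,$$
so $\nabla g_i$ can vanish only at $z_i$.

For $i\ge2$, (4) and the choice of $A$ give $j<i$ with $g_j(z_i)<g_i(z_i)$. Thus $g_i$ is not active at $z_i$. It follows that all active gradients of $g$ on $K\setminus\{0\}$ lie in $O\setminus\{0\}\subset D_*$.

Finally, $g(0)=0$ and $\{g\le h\}\subset K$. So $y\mapsto g(hy)/h$ is a well, and its integral is at most $h^{-d}\beta<\chi'$. ∎

## 5. Building traps

**Proposition 10.** *For every $\chi'>\chi$ there is $C$ with the following property. For all large $L$, there are a deterministic set $U_L\subset\Lambda_{CL}$ and an event $\Omega_L$ depending only on $(\omega_x)_{x\in U_L}$, such that $\mathcal T_L=\Omega_L\cap\{U_L\cap\Theta=\emptyset\}$ satisfies*
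$$\mathcal T_L\subset\{H_0\ge L\},\qquad\mathbf P[\mathcal T_L]\ge e^{-\chi'L^d}.$$

*Proof.* Fix $\beta\in(\chi,\chi')$. By Proposition 9, take a well $g$ with $\int_KI(\nabla g)<\beta$, where now $K=\{g\le1\}$. Let $\delta>0$ be so small that $[-2\delta,2\delta]^d\subset K$, and put $K_\delta=K\setminus(-\delta,\delta)^d$.

By compactness, the active gradients on a neighbourhood of $K_\delta$ lie in a compact set $\Xi\subset D_*$. Take $c$ from Lemma 4(c) for $\Xi$. By Lemma 5(a) and dominated convergence, fix $N$ with
$$\int_{K_\delta}I_N(\nabla g)<\beta.$$

Tile $\mathbb Z^d$ by the cubes $Q_N+Nx$, $x\in\mathbb Z^d$, and put $\psi(x)=Lg(x/L)$. Let $U$ be the union of the tiles meeting $LK$. Let $B\subset U$ be the union of those meeting $[-\delta L,\delta L]^d$. Let $\mathcal T$ be the event that $B$ is free of obstacles and every tile in $U\setminus B$ is $\psi$-good. This event has the required form.

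*The probability of $\mathcal T$.* If $\lfloor Ly\rfloor$ lies in a tile $Q\subset U\setminus B$, put
$$j_L(y)=-N^{-d}\ln\mathbf P[Q\text{ is }\psi\text{-good}].$$
Otherwise put $j_L(y)=0$. By independence,
$$-L^{-d}\ln\mathbf P[\mathcal T]=\lambda|B|L^{-d}+\int j_L .$$

At each $x\in U\setminus B$ choose an active gradient $\xi_x$ at $x/L$. For large $L$ it lies in $\Xi$. Uniformly in $x$ and $|w|_1\le m$,
$$\psi(x+w)-\psi(x)\le\xi_x\cdot w+o(1).$$
By Lemma 4(c) and (G1), $j_L\le\ln(1/c)$ for large $L$. The supports of the $j_L$ are uniformly bounded, and $j_L(y)=0$ eventually for each $y\notin K_\delta$.

Now let $g$ be differentiable at $y\in K_\delta$, with gradient $\xi$. Every function active near $y$ is active at $y$ and has gradient $\xi$ there. So there are $\eta_L\to0$ such that
$$\psi(x')-\psi(x)\le\xi\cdot(x'-x)+\eta_L$$
for $x,x'$ within distance $m$ of the tile $Q$ containing $\lfloor Ly\rfloor$. This tile is therefore $\psi$-good if it is free of obstacles and
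$$\max_{x\in\partial Q}E_x\big[e^{\xi\cdot(X_{T_{Q^c}}-x)}\big]<e^{-\eta_L}.$$
Since goodness is defined by strict inequalities, $\limsup_Lj_L(y)\le I_N(\xi)$. The reverse Fatou lemma gives, for large $L$,
$$\mathbf P[\mathcal T]\ge\exp\big(-(\beta+\lambda(2\delta)^d)L^d\big).\tag{6}$$

*The depth on $\mathcal T$.* Below, $C_1$ and $C_2$ do not depend on $\delta$. Start the walk at $x\in B$. If its first step leaves $B$, it lands in the boundary of a good tile, at a site where $\psi\le C_1\delta L$. Outside $U$ we have $\psi>L$. By (G2) for $U\setminus B$ and Markov's inequality,
$$P_x[T_{U^c}<T_B^+]\le e^{-(1-C_1\delta)L}.$$

From $x\ne0$, the walk reaches $0$ before returning to $x$ with probability at least $\varepsilon_0^{|x|_1}$. So under $P_0$ the expected number of visits to $x$ before $T_0^+$ is at most $\varepsilon_0^{-|x|_1}$. This also holds for $x=0$. Decomposing at the last visit to $B$ before $T_{U^c}$, we get, for large $L$,
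$$e^{-H_0}\le P_0[T_{U^c}<T_0^+]\le\sum_{x\in B}\varepsilon_0^{-|x|_1}e^{-(1-C_1\delta)L}\le e^{-(1-C_2\delta)L}.$$

Replace $L$ by $L/(1-C_2\delta)$. For small $\delta$, (6) gives the proposition. ∎

**Proof of Theorem 2 and existence of minimizers.** Proposition 10 gives the lower bound. Proposition 8, with $\mathcal C=\mathcal L$ and any $b<\chi$, gives the upper bound, since $L+\ln L\sim L$.

If (1) had no minimizer, Proposition 8 would apply with $\mathcal C=\mathcal L$ and $b=\chi$. This would contradict the lower bound. ∎

## 6. Proof of Theorem 1

### 6.1 Three elementary bounds

Let $\rho_x(k)$ be the $P_x$-probability that the walk visits at least $k$ distinct sites before time $\tau$. Under the annealed law, the environment at a newly visited site is independent of the past. So each first visit kills the walk with probability $pr$, and
$$\mathbf E\rho_x(k)\le(1-pr)^k.\tag{7}$$

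An excursion from $z$ meets $\Theta$ with probability $e^{-H_z}$. The strong Markov property therefore gives, for $j,n\ge1$,
$$P_x[z\text{ is visited at least }j\text{ times before }\tau]\le\exp\big(-r(j-1)e^{-H_z}\big),\tag{8}$$
$$P_z[\tau>n]\ge(1-e^{-H_z})^n.\tag{9}$$

### 6.2 Parts (a) and (c)

By (9), $\mathbb P[\tau>n]\ge\frac14\mathbf P[H_0\ge\ln n]$ for $n\ge2$. With Theorem 2, this gives the lower bound in (a).

For the upper bound, put $k=\lceil\ln^{d+1}n\rceil$ and $L=\ln n-\sqrt{\ln n}$. If the walk visits fewer than $k$ sites by time $n$, then $z_n\in\Lambda_{mk}$ and $z_n$ is visited at least $n/k$ times. The quantity $ne^{-L}/(kL)$ grows faster than any power of $\ln n$. So (7), (8) and a union bound show that, outside an event of $\mathbb P$-probability at most $e^{-ck}$,
$$\tau>n\quad\Longrightarrow\quad z_n\in\Lambda_{mk}\ \text{ and }\ H_{z_n}\ge L+\ln L.$$
Hence
$$\mathbb P[\tau>n]\le e^{-ck}+|\Lambda_{mk}|\,\mathbf P[A_L],$$
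and Theorem 2 proves (a).

For (c), let $\mathcal C=\{f\in\mathcal L:\mathsf d(f,\mathcal M)\ge\epsilon\}$. The same argument gives
$$\mathbb P[\tau>n,\ \mathsf d(F_{z_n,L},\mathcal M)\ge\epsilon]\le e^{-ck}+|\Lambda_{mk}|\,\mathbf P[A_L,\ F_L\in\mathcal C].$$
The set $\mathcal C$ is closed, and $\mathcal E>\chi$ on it. By Proposition 8 and (a), the right side is $o(\mathbb P[\tau>n])$. Finally, the definition of the profile gives
$$\|F_{z,L}-F_{z,\ln n}\|_\infty\le2(\ln n-L)/\ln n\to0.$$
This proves (c).

### 6.3 Part (b)

Let $H^*(R)=\max_{z\in\Lambda_R}H_z$. We first show that almost surely
$$H^*(R)=(1+o(1))\,(d\ln R/\chi)^{1/d}.\tag{10}$$
The upper bound follows from Theorem 2, a union bound, and the Borel–Cantelli lemma along $R=2^j$.

For the lower bound, take $\chi'>\chi$ and $L=((d-\epsilon)\ln R/\chi')^{1/d}$. The box $\Lambda_R$ contains $R^{d-o(1)}$ disjoint translates of $\Lambda_{CL}$. The corresponding translates of $\mathcal T_L$ are independent, and each has probability at least $R^{-d+\epsilon}$. They all fail with probability at most $\exp(-R^{\epsilon-o(1)})$, which is summable. This proves (10).

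*Lower bound on survival.* The walk can follow a shortest path to the deepest site of $\Lambda_R$ and then use (9). For large $R$ this gives
$$P_0[\tau>n]\ge(\varepsilon_0(1-r))^{dR}\exp\big(-2ne^{-H^*(R)}\big).\tag{11}$$

*Upper bound on survival.* Now let $k=\lceil\ln^2n\rceil$. By (7), Markov's inequality and the Borel–Cantelli lemma, almost surely
$$\rho_0(j)\le e^{-cj}\ \text{ for large }j,\qquad\max_{x\in\Lambda_n}\rho_x(k)\le\tfrac14\ \text{ for large }n.\tag{12}$$
Let $R\le n$ and $s=\lceil k^2e^{H^*(R)}\rceil$. A path $X_0,\dots,X_{s-1}$ with fewer than $k$ distinct sites visits one of them at least $ke^{H^*(R)}$ times. By (8), for large $n$ and all $x\in\Lambda_R$,
$$P_x[\tau\ge s,\ X_0,\dots,X_{s-1}\in\Lambda_R]\le\tfrac14+|\Lambda_{mk}|e^{-r(k-1)}\le\tfrac12.$$
To leave $\Lambda_R$, the walk must visit at least $R/m$ sites. So (12) and the Markov property give, for large $R\le n$,
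$$P_0[\tau>n]\le e^{-cR/m}+2^{-\lfloor n/s\rfloor}.\tag{13}$$

*Conclusion.* For $d\ge2$, take $R=n$ in (13) and $R=n^{1-\epsilon}$ in (11). Since $\ln k\ll(\ln n)^{1/d}\ll\ln n$, (10) gives
$$n\,e^{-(1+o(1))(d\ln n/\chi)^{1/d}}\le-\ln P_0[\tau>n]\le n\,e^{-(1+o(1))((1-\epsilon)d\ln n/\chi)^{1/d}}.$$
Let $\epsilon\to0$.

For $d=1$, take $R=n^{\chi/(1+\chi)}$ in both bounds. Then (10) gives $ne^{-H^*(R)}=R^{1+o(1)}$, and the claim follows. ∎

## 7. Proof of Theorem 3

If $D$ is convex, all subgradients of the convex function $h_D$ lie in $D$. Then $\min(1,h_D)\in\mathcal A$, and (2) gives $V=|D^\circ|$.

By independence of $\omega_0$ and $\theta_0$, the objects $S$, $D$, $\mathcal A$ and $I-\lambda$ do not depend on $p$. For $f\in\mathcal A$ and $0<t<1$, the function $f(t\,\cdot)$ lies in $\mathcal A$, and
$$\mathcal E(f(t\,\cdot))\le t^{-d}\,|\{f<1\}|\,\Big(\lambda+\sup_{tD}(I-\lambda)\Big).$$
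The supremum is finite by Lemmas 4 and 5(a). Together with (2), this proves $\chi/\lambda\to V$ as $p\to1$.

*Lower bound on survival.* Let $V'>V$. Choose an auxiliary obstacle density $p'$ so close to $1$ that its constant (1) is smaller than $\lambda'V'$, where $\lambda'=-\ln(1-p')$. Proposition 10 for that density gives $U_L$ and $\Omega_L$ with
$$e^{-\lambda'|U_L|}\,\mathbf P[\Omega_L]\ge e^{-\lambda'V'L^d}.$$
Hence $|U_L|\le V'L^d$ and $\mathbf P[\Omega_L]\ge e^{-\lambda'V'L^d}$. The inclusion $\mathcal T_L\subset\{H_0\ge L\}$ is deterministic, so it remains valid at density $p$.

Take $L=((d-\epsilon)\ln R/(\lambda V'))^{1/d}$. As in the proof of (10), almost surely for large $R$ some translate $z+U_L$ with $z\in\Lambda_R$ is free of obstacles. Given $\Theta$, the corresponding translate of $\Omega_L$ has probability at least $R^{-C}$. Therefore
$$\mathbf E\big[P_0[\tau>n]\mid\Theta\big]\ge R^{-C}(\varepsilon_0(1-r))^{dR}\exp(-2ne^{-L}).$$
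Choose $R$ as in Section 6.3, with $\lambda V$ in place of $\chi$. Then let $\epsilon\to0$ and $V'\downarrow V$.

*Upper bound on survival.* Let $\bar H_z$ and $\bar\rho_x(k)$ be the suprema of $H_z$ and $\rho_x(k)$ over all $\omega\in S^{\mathbb Z^d}$. They depend only on $\Theta$. We claim that
$$\mathbf P[\bar H_0>L+\ln L]\le e^{-(\lambda V-o(1))L^d},\qquad\mathbf E\bar\rho_x(k)\le Ce^{-ck}.\tag{14}$$

For the first bound, we cover $\mathcal L$ by neighbourhoods. For $f\notin\mathcal A$, use the neighbourhood from Case 1 of Proposition 8, whose argument is deterministic. For $f\in\mathcal A$, choose a finite union of closed cubes $K_f\subset\{f<1\}$ with $|K_f|>V-\epsilon$, and use the neighbourhood $\{F:F<1\text{ on }K_f\}$. Take a finite subcover.

If $\bar H_0>L+\ln L$, then $A_L$ holds for some $\omega\in S^{\mathbb Z^d}$. For large $L$, one of finitely many sets $LK_f$ must then be free of obstacles. This has probability at most $e^{-\lambda(V-\epsilon)L^d}$ for large $L$.

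For the second bound, tile $\mathbb Z^d$ by a grid of cubes of side $N\ge m$. The first $j$ tiles visited form a connected set, with diagonal adjacency allowed. There are at most $C_d^{\,j}$ such sets containing the starting tile. Choose $N$ with $2C_d(1-p)^{N^d/2}\le\frac12$. With probability at least $1-2^{-j}$, each of these sets has at least $j/2$ tiles containing an obstacle.

On first entering a tile that contains an obstacle, the walk is killed before leaving it with probability at least $r\varepsilon_0^{dN}$, whatever $\omega$ is. So
$$\mathbf E\bar\rho_x(jN^d+1)\le2^{-j}+(1-r\varepsilon_0^{dN})^{j/2},$$
which proves (14).

By (14), for almost every $\Theta$, both (12) and the upper bound in (10) hold uniformly in $\omega\in S^{\mathbb Z^d}$, with $\lambda V$ in place of $\chi$. The upper bound derived from (13) is therefore uniform in $\omega$. Averaging over $\omega$ completes the proof. ∎

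## References

[BGS] R. Basu, S. Ganguly, A. Sly, Upper tail large deviations in first passage percolation, *Comm. Pure Appl. Math.* 74 (2021). arXiv:1712.01255.

[BLM] R. Barnes, C. Lehman, D. Mulla, Priority-flood: an optimal depression-filling and watershed-labeling algorithm for digital elevation models, *Computers & Geosciences* 62 (2014).

[CP] F. Comets, S. Popov, On multidimensional branching random walks in random environment, *Ann. Probab.* 35 (2007). arXiv:math/0507126.

[F] R. Fukushima, From the Lifshitz tail to the quenched survival asymptotics in the trapping problem. arXiv:0905.4436.

[GPV] N. Gantert, S. Popov, M. Vachkovskaia, Survival time of random walk in random environment among soft obstacles, *Electron. J. Probab.* 14 (2009), 569–593. arXiv:0806.1030.

[J] S. Junk, On the survival probability of a random walk in random environment with killing, *ALEA* 11 (2014), 823–844. arXiv:1501.01521.

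[S] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.

[V] J. Vergès, Large deviation principle at speed $n^d$ for the random metric in first-passage percolation. arXiv:2404.09589.
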